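\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BS}{\widehat{\mathbb C}}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\AR}{\mathcal A}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{The Calder\'on problem on Riemann surfaces with arbitrary boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of an open Riemann surface from its Dirichlet-to-Neumann form, with no assumption on the boundary. We prove that among nonparabolic surfaces of finite genus this form determines the surface, up to polar sets and conformal or anticonformal equivalence. In particular, this holds for all plane domains with nonpolar complement, whatever their connectivity. The result is false in infinite genus. As a part of the proof, we show that a compact Riemann surface is determined by the values of its Green function on any set of positive capacity.
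\end{abstract}

\section{Introduction}

Let $R$ be a Greenian Riemann surface, i.e.\ a connected surface which has a Green function. If $R$ is the interior of a compact surface with smooth boundary, then each $f\in H^{1/2}(\partial R)$ determines the solution of
\begin{equation}\label{dp}
\Delta u=0\quad\mbox{in } R,\qquad u=f\quad\mbox{on }\partial R.
\end{equation}
The Dirichlet-to-Neumann map $\Lambda f=*du|_{\partial R}$ is the operator associated with the form
\begin{equation}\label{dn}
\langle\Lambda f,f\rangle=D_R(u):=\int_R du\wedge *du .
\end{equation}
The geometric Calder\'on problem asks whether $\Lambda$ determines $R$. In this paper we consider it for surfaces whose boundary is completely arbitrary. For instance, $R$ may be the complement of a Cantor set in the sphere, of zero or of positive area.

We first explain what the data are in this generality. Let $HD(R)$ be the space of real harmonic functions $u$ with $D_R(u)<\infty$. Such a function is determined by its boundary values, taken along Brownian paths, and it is nonnegative exactly when these values are (see Section \ref{s2}). So $HD(R)$, with its natural order, is the space of boundary potentials of finite energy, and $D_R$ is the form (\ref{dn}). We say that $R_1,R_2$ have isomorphic Dirichlet-to-Neumann forms if there is a linear bijection $T:HD(R_1)\to HD(R_2)$ such that
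\begin{equation}\label{iso}
Tu\ge0\iff u\ge0,\qquad D_{R_2}(Tu)=D_{R_1}(u).
\end{equation}
Two bordered surfaces with a common boundary and the same $\Lambda$ satisfy (\ref{iso}), by solving (\ref{dp}) on each of them. In general, the first condition in (\ref{iso}) takes the place of the identification of boundary points. It cannot be omitted, since all separable Hilbert spaces of infinite dimension are isometric. Order isomorphisms are used in a similar role in \cite{ABE} for the heat semigroup.

For compact surfaces with smooth boundary, the Calder\'on problem was solved by Lassas and Uhlmann \cite{LU}. Belishev \cite{Be} gave a proof based on the algebra of boundary values of holomorphic functions, and Henkin and Michel \cite{HM} found reconstruction formulas; see also \cite{Sh}. Surfaces with finitely many inaccessible holes are treated in \cite{BBK}, and noncompact manifolds with compact smooth boundary in \cite{LTU}. The order isometries of $H^{1/2}$ of the circle are related to M\"obius maps in \cite{NS}. In all these papers the measurements are made on finitely many curves. The proofs start from the tangential derivative along these curves, or from an extension of the surface across them. Neither is available when the boundary is totally disconnected. The Dirichlet-to-Neumann operator on rough domains is studied in \cite{AE}, but as far as we know, the inverse problem for a general boundary has remained open, already for plane domains. Nakai's theorem \cite{Na} that the Royden algebra determines the quasiconformal type does hold for arbitrary surfaces, but it uses functions on the whole surface and not only their boundary values.

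Our main result (Theorem \ref{main}) says that if $R_1,R_2$ have finite genus and $T$ satisfies (\ref{iso}), then there are closed polar sets $P_i\subset R_i$ and a conformal or anticonformal homeomorphism
\begin{equation}\label{res}
\varphi:R_2\setminus P_2\to R_1\setminus P_1\quad\mbox{such that}\quad Tu=u\circ\varphi,\quad u\in HD(R_1).
\end{equation}
The polar sets cannot be avoided, because they are removable for $HD$. The assumption on the genus cannot be dropped either: in Section \ref{s7} we exhibit a surface of infinite genus whose form is isomorphic to that of the disc. We use data on the whole boundary, and we do not consider the recovery of a conductivity.

Let us describe the proof. Holomorphic functions are recognized by the equality of their energy and twice their area. Therefore we try to show that $T$ preserves, up to sign, the form $\int du\wedge dv$. We realize $R_1$ as the complement of a compact set $K$ in a suitable compact surface (Section \ref{s3}). The area form of $R_2$ is then represented by an \emph{integer-valued} function $b$ on $K$, the degree of a harmonic map. Integrality and the energy identity force $b$ to be one of the constants $0,1,-1$ (Section \ref{s4}). If $b=\pm1$, then $T$ identifies the algebras of holomorphic functions, and, in the spirit of \cite{Be}, we recover the surface from the algebra. If $b=0$, then there is no such algebra to work with. In this case both boundaries have zero area, and the Green functions of two compact surfaces agree on them. In Section \ref{s5} we show, by an algebraic analysis of poles, that this is enough to identify the compact surfaces.

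\section{Trace operator and the Dirichlet-to-Neumann form}\label{s2}

In this section, $R$ is a Greenian surface. We write $R^*$ for the conjugate surface, and $|A|$ for the area of a plane set $A$. For complex functions, $D_R(u,v)=\int_R du\wedge*dv$ is bilinear and $D_R(u)=D_R(u,\bar u)$. Linear operators are extended to complex functions without change of notation.

Fix a relatively compact coordinate disc $O\subset R$ with centre $o$. Let $\DD(R)$ be the space of real continuous $u\in H^1_{loc}(R)$ with finite norm $(D_R(u)+\int_Ou^2)^{1/2}$, and let $\DD_0(R)$ be the closure of $C_c^\infty(R)$ in $\DD(R)$. We recall the Royden decomposition (see \cite[Chapter III]{SN}):
\[
\DD(R)=HD(R)\oplus\DD_0(R).
\]
It is orthogonal with respect to $D_R$, and both projections are continuous.

Let $(B_t)_{t<\zeta}$ be Brownian motion on $R$, with laws $P_p$ and expectations $E_p$. The choice of a conformal metric affects only the clock. The probability of an event depending only on the behaviour of $B_t$ as $t\nearrow\zeta$ is harmonic in $p$. So for such events ``a.s.'' has the same meaning for all $p$.

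The following lemma goes back to Doob \cite{Do}. Its formulation as a trace theorem, with the description of the kernel, follows \cite[Section 5]{Kl}, where arbitrary bounded open subsets of $\mathbb R^d$ are treated.

\begin{lemma}\label{trace}
For $u\in\DD(R)$, the limit $\gamma u=\lim_{t\nearrow\zeta}u(B_t)$ exists a.s. The operator $\gamma:\DD(R)\to L^2(P_o)$ is continuous, its kernel is $\DD_0(R)$, and $p\mapsto E_p\gamma u$ is the harmonic part of $u$.
\end{lemma}
\begin{proof}
If $u\in HD(R)$, then $u(B)$ is a local martingale. Its expected quadratic variation is a multiple of the Green potential of $du\wedge*du$ at $p$. The Green function is integrable near its pole and bounded away from it. So, by the interior gradient estimate, the martingale is bounded in $L^2$, and
\begin{equation}\label{var}
u(p)=E_p\gamma u,\qquad E_p(\gamma u-u(p))^2\le C_pD_R(u).
\end{equation}
For $v\in\DD_0(R)$ and $\varepsilon>0$, the capacitary inequality (see \cite[Chapters 2 and 4]{FOT}) gives
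\[
\int_OP_p\Big(\sup_{t<\zeta}|v(B_t)|>\varepsilon\Big)\,dp\le C\varepsilon^{-1}D_R(v)^{1/2}.
\]
Let $u\in\DD_0(R)$. Apply this to $v=u-u_n$, where $u_n\in C_c^\infty(R)$ and $u_n\to u$. Since $B$ eventually leaves each compact set, we get $\gamma u=0$. The Royden decomposition and (\ref{var}) now give all the assertions.
\end{proof}

We put $\HH(R)=\gamma\DD(R)$. For $f\in\HH(R)$, let $Hf(p)=E_pf$ and
\[
\EE(f)=D_R(Hf)=\min\{D_R(u):\gamma u=f\}.
\]
Then $\HH(R)$ is a Hilbert space with the norm $\|f\|=(E_of^2+\EE(f))^{1/2}$, and $H:\HH(R)\to HD(R)$ is an order isomorphism. Lipschitz functions of finitely many elements of $\HH(R)$ belong to $\HH(R)$, and $\||f|\|\le\|f\|$.

By Stokes' theorem, $\int_Rdu\wedge dv=0$ if $u\in\DD_0(R)$ and $v\in\DD(R)$. We may therefore define the \emph{area form} by
\[
\AR(\gamma u,\gamma v)=\int_Rdu\wedge dv,\qquad u,v\in\DD(R).
\]
It satisfies $|\AR(f_1,f_2)|\le\EE(f_1)^{1/2}\EE(f_2)^{1/2}$. For complex $f$, the difference $\EE(f)-2\AR(\re f,\im f)$ equals $4\int|(Hf)_{\bar z}|^2$. Hence
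\begin{equation}\label{hol}
Hf\mbox{ is holomorphic}\iff \EE(f)=2\AR(\re f,\im f).
\end{equation}
When two surfaces are considered, we write $\HH_i,\EE_i,\AR_i$ for the objects associated with $R_i$.

\begin{lemma}\label{calc}
Let $T$ satisfy \mbox{\rm(\ref{iso})}. Then $T1=c$ is a positive constant. The operator $U=c^{-1}\gamma TH:\HH_1\to\HH_2$ is a homeomorphism, and with $\kappa=c^{-2}$,
\begin{equation}\label{kappa}
\EE_2(Uf)=\kappa\,\EE_1(f),\qquad f\in\HH_1.
\end{equation}
If $f_1,\dots,f_n\in\HH_1$ are bounded and $F$ is locally Lipschitz on $\mathbb R^n$, then
\begin{equation}\label{fc}
UF(f_1,\dots,f_n)=F(Uf_1,\dots,Uf_n).
\end{equation}
\end{lemma}
\begin{proof}
The first assertion and (\ref{kappa}) follow at once from (\ref{iso}). Suppose that the positive functional $f\mapsto E_oUf$ is unbounded. Then there are $f_n\ge0$ with $\|f_n\|\le2^{-n}$ and $E_oUf_n\ge n$. This is impossible, because $f_n\le\sum_kf_k\in\HH_1$. By (\ref{var}) and (\ref{kappa}), $U$ is continuous, and by symmetry so is $U^{-1}$.

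The operator $U$ is a lattice isomorphism with $U1=1$, so it preserves the supremum norm. Formula (\ref{fc}) holds when $F$ is obtained from affine functions by taking finite maxima and minima. Such functions are uniformly dense among continuous functions on a cube, which proves (\ref{fc}).
\end{proof}

\section{Compact extensions of surfaces of finite genus}\label{s3}

Functions which are smooth on the sphere need not be dense in $\DD(\Omega)$ for a plane domain $\Omega$; a slit domain is an example. We remove this difficulty by changing the embedding. The map we use is the mean of the horizontal and the vertical slit maps, introduced by Schiffer \cite{Sc} (see also \cite{AB}).

We need Hilbert's parallel slit theorem in the following form (see \cite[Chapter II]{Co}). Let $\Omega\subset\BC$ be any domain, $a\in\Omega$ and $|c|=1$. Suppose that $v-\re(c/(z-a))$ is real and harmonic in $\Omega$, that $v$ has finite Dirichlet integral off a neighbourhood of $a$, and that $D_\Omega(v,w)=0$ for all $w\in\DD(\Omega)$ vanishing near $a$. Then $v$ is the real part of a univalent meromorphic function.

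\begin{lemma}\label{dense}
For every domain $\Omega\subset\BC$ there is a conformal embedding $\Phi:\Omega\to\BS$ such that the functions $F\circ\Phi$, $F\in C^\infty(\BS)$, are dense in $\DD(\Omega)$.
\end{lemma}
\begin{proof}
Choose an open disc $Q$ with centre $a_0$ and $\overline Q\subset\Omega$, a real $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline Q$, and a point $z_1\in\Omega\setminus\operatorname{supp}\chi$. For $a\in Q$, put $\rho_a=4\partial_z(\chi_{\bar z}/(z-a))$. By the Riesz representation theorem, there is a unique complex function $n_a$ with finite Dirichlet integral such that $n_a(z_1)=0$ and
\[
D_\Omega(n_a,w)=\int_\Omega\rho_aw,\qquad w\in\DD(\Omega).
\]
It is smooth and depends holomorphically on $a$. Let $N_a=\chi/(z-a)+n_a$. For $|c|=1$, the function $\re(cN_a)$ satisfies the assumptions of Hilbert's theorem. The derivative of the corresponding univalent function is $c\,\partial_zN_a+\bar c\,\overline{\partial_{\bar z}N_a}$. Taking $c=1$ and $c=i$, we see that
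\[
N_a=\Phi_a+\overline{\Psi_a},
\]
where $\Phi_a-1/(z-a)$ and $\Psi_a$ are single-valued and holomorphic in $\Omega$, and $\Phi_a(z_1)=0$. Moreover, $c\Phi_a+\bar c\Psi_a$ is univalent whenever $|c|=1$.

It follows that $|\Phi_a(z)-\Phi_a(z')|\ne|\Psi_a(z)-\Psi_a(z')|$ for distinct $z,z'\in\Omega\setminus\{a\}$. The set of such pairs is connected, and the left-hand side is the larger one when $z\to a$. So it is always larger, and $\Phi_a$ is univalent.

Put $\Phi=\Phi_{a_0}$. The maps $\Phi_a\circ\Phi^{-1}$, $a\in Q$, form a holomorphic motion of $\Phi(\Omega)$. By \cite{Sl}, every holomorphic motion over a disc extends to a motion of $\BS$ by quasiconformal maps. Quasiconformal maps belong to $H^1_{loc}$, and $1-\chi$ vanishes near the pole of $\Phi_a$. Consequently,
\begin{equation}\label{qc}
(1-\chi)\Phi_a=q_a\circ\Phi\quad\mbox{for some }q_a\in H^1(\BS).
\end{equation}

Let $u\in H^1_{loc}(\Omega)$ be real, with $D_\Omega(u)<\infty$ and $D_\Omega(u,F\circ\Phi)=0$ for all $F\in C^\infty(\BS)$. It suffices to show that $u$ is constant. Clearly $u$ is harmonic. The form $*du$, transported to $\Phi(\Omega)$ and extended by zero, is closed on $\BS$, and hence exact. So $u=\psi+\bar\psi$ with $\psi$ holomorphic in $\Omega$. By the Cauchy--Pompeiu formula,
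\[
D_\Omega(\psi,(1-\chi)\Phi_a)=-2\int_\Omega\psi'\Phi_a\chi_{\bar z}=2\pi\psi'(a).
\]
The function $(1-\chi)\Phi_a$ differs from $n_a-\overline{\Psi_a}$ by a test function. Two antiholomorphic functions are orthogonal for the bilinear form $D_\Omega$. Thus
\[
D_\Omega(\bar\psi,(1-\chi)\Phi_a)=D_\Omega(\bar\psi,n_a)=\int_\Omega\rho_a\bar\psi=0,
\]
where in the last step we integrated by parts. By (\ref{qc}), the sum of the two quantities is zero. Hence $\psi'=0$ on $Q$, and $u$ is constant.
\end{proof}

\begin{definition}
A compact Riemann surface $X\supset R$ is called an \emph{admissible extension} of $R$ if
\begin{enumerate}
\item[(a)] $K=X\setminus R$ lies in a coordinate neighbourhood $V$, identified with a bounded domain in $\BC$, and $\BC\setminus K$ is connected,
\item[(b)] the restrictions of functions from $C^\infty(X)$ are dense in $\DD(R)$.
\end{enumerate}
\end{definition}

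\begin{proposition}\label{adm}
Every Greenian surface of finite genus has an admissible extension.
\end{proposition}
\begin{proof}
Choose a compact subsurface $R_0\subset R$ of the same genus as $R$, bounded by one analytic Jordan curve. Attach a disc to $R\setminus R_0$ along this curve. We get an open planar surface $\Omega$, which by Koebe's uniformization theorem is a plane domain. Embed $\Omega$ in $\BS$ by Lemma \ref{dense}, with $\infty$ inside the attached disc. Let $V$ be the complement of the closure of this disc, and let $X$ be obtained by gluing $V$ to $R_0$. Then $K=\BS\setminus\Omega$, and (a) holds.

Let $u\in\DD(R)$, and let $\chi\in C_c^\infty(V)$ equal $1$ near $K$. There are $F_n\in C^\infty(\BS)$ converging to $\chi u$ in $\DD(\Omega)$, and hence in $L^2_{loc}(\Omega)$. Then $\chi F_n\to\chi^2u$ in $\DD(R)$. Since $(1-\chi^2)u$ has compact support in $R$, we get (b).
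\end{proof}

\section{The area form under an isomorphism}\label{s4}

In this section, $R_1$ has finite genus and $R_2$ is any Greenian surface. We fix an admissible extension $X$ of $R_1$, with $K,V$ as above, and an operator $U$ as in Lemma \ref{calc}.

Let $\xi\in K\subset\BC$ be the point at which Brownian motion on $X$ leaves $R_1$. Then $\gamma F=F(\xi)$ for $F\in C^\infty(X)$, and $\xi$ is itself the trace of a smooth function. We put
\[
\eta=U\xi,\qquad g=H\eta .
\]
Thus $g:R_2\to\BC$ is a bounded harmonic map with finite Dirichlet integral. Applying (\ref{fc}) to $\operatorname{dist}(\cdot,K)$, we get $\eta\in K$ a.s. By (\ref{fc}) again,
\begin{equation}\label{eta}
U(F(\xi))=F(\eta),\qquad F\in C^\infty(X).
\end{equation}
Let $J_g$ be the Jacobian of $g$. By the area formula, the function
\[
b(w)=\sum_{p\in g^{-1}(w)}\operatorname{sgn}J_g(p)
\]
is defined for a.e.\ $w\in\BC$, is integrable, and takes integer values.

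\begin{lemma}\label{deg}
We have $b=0$ a.e.\ off $K$. For real $F_1,F_2\in C^\infty(X)$,
\begin{gather}
\AR_2(U\gamma F_1,U\gamma F_2)=\int_Kb\,dF_1\wedge dF_2,\label{rep}\\
\Big|\int_Kb\,dF_1\wedge dF_2\Big|\le\kappa\,D_{R_1}(F_1)^{1/2}D_{R_1}(F_2)^{1/2}.\label{ineq}
\end{gather}
\end{lemma}
\begin{proof}
For $F_1,F_2\in C_c^\infty(\BC)$, the area formula gives
\[
\AR_2(F_1(\eta),F_2(\eta))=\int_{R_2}g^*(dF_1\wedge dF_2)=\int_\BC b\,dF_1\wedge dF_2 .
\]
The left-hand side is zero if $F_1$ vanishes on $K$. So $b$ is constant on the connected set $\BC\setminus K$, and being integrable, it vanishes there. Both sides of (\ref{rep}) depend only on the values of $F_1,F_2$ near $K$, so (\ref{rep}) follows from (\ref{eta}). Inequality (\ref{ineq}) follows from (\ref{rep}) and (\ref{kappa}).
\end{proof}

Bounds for Jacobians such as (\ref{ineq}) are known to give estimates of mean oscillation (cf.\ \cite{CLMS}). Integrality yields more.

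\begin{lemma}\label{bdd}
The function $b$ is essentially bounded.
\end{lemma}
\begin{proof}
Let $Q$ be a disc with centre $w$ such that $2Q\subset V$, and let $b_Q$ be the mean of $b$ over $Q$. In (\ref{ineq}), take $F_1\in C_c^\infty(Q)$, and take for $F_2$ the product of $\re(z-w)$ or $\im(z-w)$ and a standard cut-off function of $Q$ in $2Q$. Then $D_{R_1}(F_2)\le C|2Q\setminus K|$, so
\[
\Big|\int b\,\partial_jF_1\Big|\le C|2Q\setminus K|^{1/2}\|\nabla F_1\|_{L^2},\qquad j=1,2.
\]
By Bogovskii's theorem (see \cite[Section III.3]{Ga}), each $f\in C_c^\infty(Q)$ with mean zero is the divergence of a field in $C_c^\infty(Q)$ whose gradient has $L^2$ norm at most $C\|f\|_{L^2}$. By duality,
\begin{equation}\label{osc}
\int_Q|b-b_Q|^2\le C|2Q\setminus K|,
\end{equation}
with $C$ independent of $Q$.

Choose $r_0>0$ so that all discs of radius $4r_0$ centred in $K$ lie in $V$. Let $k\ge1$ be an integer with $0<|\{b\ge k\}|<\pi r_0^2/2$, and let $w$ be a density point of $\{b\ge k\}$. By continuity, there is a disc $Q$ with centre $w$ and radius less than $r_0$ such that $b\ge k$ on exactly half of $Q$. On the other half $b\le k-1$. So the left-hand side of (\ref{osc}) is at least $|Q|/4$, and $|2Q\setminus K|\ge c|Q|$.

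Thus $2Q$ contains a set of area at least $c|Q|$ on which $b=0$, and a set of area $|Q|/2$ on which $b\ge k$. Applying (\ref{osc}) to $2Q$, we get $k^2|Q|\le C'|Q|$, where $C'$ does not depend on $k$. Since $|\{b\ge k\}|\to0$, this proves that $b$ is bounded above. The same argument applies to $-b$.
\end{proof}

Replacing $R_2$ by $R_2^*$ changes the signs of $\AR_2$ and $b$, and leaves $\HH_2,\EE_2$ and $U$ unchanged.

\begin{proposition}\label{dich}
Assume that $\kappa\le1$ and $\AR_2\not\equiv0$. Then $\kappa=1$, $|K|>0$, and $R_1$ carries a nonconstant bounded holomorphic function with finite Dirichlet integral. After replacing $R_2$ by $R_2^*$ if necessary, $b=-1$ a.e.\ on $K$ and
\begin{equation}\label{area}
\AR_2(Uf_1,Uf_2)=\AR_1(f_1,f_2),\qquad f_1,f_2\in\HH_1.
\end{equation}
\end{proposition}
\begin{proof}
By (\ref{rep}) and density, $b$ is not zero a.e. We may assume that $-m:=\operatorname{ess\,inf}b<0$. By Lemma \ref{bdd}, $m$ is a positive integer and the set $\{b=-m\}\cap K$ has positive area. Choose a compact totally disconnected subset $S$ of it with $|S|>0$. Then $X\setminus S$ is connected and dense.

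There is a nonzero $\phi\in L^\infty$ supported in $S$ such that $\int\phi\,d\bar z\wedge\alpha=0$ for all holomorphic forms $\alpha$ on $X$, since these are finitely many linear conditions. The equation $\bar\partial h=\phi\,d\bar z$ then has a solution on $X$ (see \cite[\S19]{Fo}). By elliptic regularity, $h\in W^{1,p}(X)$ for all $p<\infty$. The function $h$ is continuous on $X$ and holomorphic on $X\setminus S$. It is not constant on $X\setminus S$, as otherwise it would be constant on $X$. So the form $\omega=d\re h\wedge d\im h$ is positive a.e.\ on $X\setminus S$, and
\[
D_{R_1}(\re h)=D_{R_1}(\im h)=\int_{R_1}\omega>0,\qquad\int_X\omega=0.
\]
Since $b$ is bounded, (\ref{ineq}) extends to $H^1(X)$. Hence
\[
\kappa\int_{R_1}\omega\ge\int_Xb\,\omega=\int_X(b+m)\,\omega=m\int_{R_1}\omega+\int_{K\setminus S}(b+m)\,\omega .
\]
As $\kappa\le1\le m$ and $b+m\ge0$, it follows that $\kappa=m=1$ and $b=-1$ a.e.\ on $K$. The right-hand side of (\ref{rep}) is now equal to $\int_{R_1}dF_1\wedge dF_2$. This gives (\ref{area}) by density. The required holomorphic function is $h|_{R_1}$.
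\end{proof}

\section{The Green function of a compact surface on a small set}\label{s5}

Let $X$ be a compact Riemann surface with a real-analytic area form $dA$ of total mass one. Its Green function $G$ is the symmetric kernel with $-\Delta G(x,\cdot)=2\pi(\delta_x-dA)$ and mean zero. It is real-analytic off the diagonal. A change of $dA$ adds to $G$ a function of the form $a(x)+a(x')$.

Off the diagonal, $L=-2\,\partial_x\partial_{x'}G$ is a holomorphic bidifferential. Near the diagonal,
\begin{equation}\label{L}
L=\Big(\frac1{(z-z')^2}+\mbox{a holomorphic function}\Big)dz\,dz'.
\end{equation}
The kernel $\partial_x\bar\partial_{x'}G$ extends smoothly across the diagonal. It is a finite sum of products of a holomorphic form in $x$ and an antiholomorphic form in $x'$.

We denote by $\BC(X)$ the field of meromorphic functions on $X$, and we use the following fact.
\begin{enumerate}
\item[(F)] Let $\pi_i:C\to Y_i$, $i=1,2$, be nonconstant holomorphic maps of compact Riemann surfaces. If $\pi_2$ is constant on infinitely many fibres of $\pi_1$, then $\pi_2=\psi\circ\pi_1$ for some holomorphic $\psi$.
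\end{enumerate}
Indeed, the image of $(\pi_1,\pi_2)$ is an irreducible curve with only one point over each of infinitely many points of $Y_1$. So it has degree one over $Y_1$.

Let now $X_1,X_2$ be compact surfaces with Green functions $G_1,G_2$, and let $\kappa>0$. For $p=(x,y)$ and $q=(x',y')$ in $X_1\times X_2$, put
\[
\Gamma(p,q)=G_1(x,x')-\kappa\,G_2(y,y').
\]
In the rest of the section, $\nu$ is a probability measure on $X_1\times X_2$ with nonatomic marginals and support $Z$. We assume that for some real Borel function $a$,
\begin{equation}\label{split}
\Gamma(p,q)=a(p)+a(q)\qquad\nu\otimes\nu\mbox{-a.e.}
\end{equation}
By continuity,
\begin{equation}\label{four}
\Gamma(p,q)-\Gamma(p',q)-\Gamma(p,q')+\Gamma(p',q')=0
\end{equation}
for all $p,p',q,q'\in Z$ for which no Green function in (\ref{four}) is evaluated on the diagonal.

\begin{lemma}\label{piece}
We have $\kappa=1$, and $\nu$ charges the graph of a conformal or anticonformal homeomorphism between $X_1$ and $X_2$.
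\end{lemma}
\begin{proof}
Among the connected, locally closed real-analytic submanifolds of $X_1\times X_2$ of positive measure, choose one of least dimension and call it $M$. The zero set of a nonzero analytic function on a connected open part of $M$ is covered by countably many submanifolds of lower dimension. So it is $\nu$-null. We may assume that $M$ is a coordinate ball, and that the projections $x:M\to X_1$, $y:M\to X_2$ take values in coordinate discs. They are nonconstant, because the marginals have no atoms. Choose a constant vector field $\delta$ on $M$ with $\delta x\not\equiv0$ and $\delta y\not\equiv0$.

There are connected open sets $M',M''\subset M$ of positive measure whose projections to $X_1$, and also to $X_2$, are disjoint. By the choice of $M$, applied to one variable at a time, (\ref{four}) holds for all $p,p'\in M'$ and $q,q'\in M''$. Hence
\begin{equation}\label{dd}
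\delta_p\delta_q\Gamma=0\quad\mbox{on }M'\times M''.
\end{equation}

We now rewrite (\ref{dd}) algebraically. Put
\[
(Y_1,Y_2,Y_3,Y_4)=(X_1,X_1^*,X_2,X_2^*),\qquad(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4)=(1,1,-\kappa,-\kappa),
\]
and let $L_j$ be the bidifferential (\ref{L}) of $Y_j$. Let $\FF$ be the fraction field of the ring of complex-valued real-analytic functions on $M$. Composition with $x$ or $y$ identifies $\BC(Y_j)$ with a subfield $\FF_j\subset\FF$ of transcendence degree one. Call $i,j$ equivalent if the compositum $\FF_i\FF_j$ still has transcendence degree one. For each equivalence class $I$, the compositum of the fields $\FF_j$, $j\in I$, is the function field of a compact surface $C_I$. The inclusions give nonconstant maps $\pi_j:C_I\to Y_j$. Choose a nonconstant $t_I\in\BC(C_I)$. Then $\delta t_I\neq0$, since otherwise $\delta$ would vanish on all $\FF_j$, $j\in I$. Write
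\[
\Theta_I:=\sum_{j\in I}\epsilon_j(\pi_j\times\pi_j)^*L_j=\theta_I\,dt_I\otimes dt_I,
\]
where $\theta_I$ is a rational function on $C_I\times C_I$. A finite sum of products of analytic functions which vanishes on $M'\times M''$ is zero as a tensor. So, by the description of the mixed derivatives of $G$, (\ref{dd}) becomes
\begin{equation}\label{alg}
\sum_I\theta_I\,(\delta t_I\otimes\delta t_I)=\sum_{k=1}^nf_k\otimes g_k,\qquad f_k,g_k\in\FF,
\end{equation}
an identity in the fraction field of $\FF\otimes_\BC\FF$.

Call an irreducible curve in $C_I\times C_I$ oblique if both its projections are nonconstant. We claim that $\theta_I$ has no pole along an oblique curve. The fields $\BC(C_I)$ and the elements $\delta t_I,f_k,g_k$ generate the function field of a smooth irreducible variety $W$. After shrinking $W$, the induced maps $W\to C_I$ are regular, the functions $t_I,f_k,g_k$ are regular, the forms $dt_I$ have no zeros, and $\delta t_I$ is a regular function without zeros. Then (\ref{alg}) holds on $W\times W$.

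Suppose that $\theta_I$ has a pole along an oblique curve. The preimage of this curve in $W\times W$ is nonempty. Let $\Sigma$ be one of its components. It is a hypersurface along which the $I$-th term of (\ref{alg}) has a pole. So some term with $I'\ne I$ also has a pole along $\Sigma$. At a generic point $(w,w')\in\Sigma$, the conormal line of $\Sigma$ is spanned by $(\alpha\,dt_I(w),\alpha'dt_I(w'))$ with $\alpha\alpha'\ne0$. It is also spanned by a covector $(\beta\,dt_{I'}(w),\beta'dt_{I'}(w'))$. Hence $dt_I\wedge dt_{I'}=0$ at $w$. Since $\alpha'\ne0$, these points $w$ fill an open subset of $W$. So $t_I$ and $t_{I'}$ are algebraically dependent, which contradicts $I'\neq I$. This proves the claim.

For $j\in I$, let $\RR_j=\{(s,s')\in C_I\times C_I:\pi_j(s)=\pi_j(s')\}$. All components of $\RR_j$ are oblique. Near a generic point, such a component has the form $\{z=z'\}$ in suitable coordinates on the two factors. In these coordinates, $(\pi_k\times\pi_k)^*L_k$ has the form (\ref{L}) if $\RR_k$ contains the component, and is holomorphic otherwise. By the claim,
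\begin{equation}\label{rel}
\sum_{j\in I}\epsilon_j\mathbf 1_{\RR_j}=0\quad\mbox{outside a finite subset of }C_I\times C_I.
\end{equation}
On the diagonal this reads $\sum_{j\in I}\epsilon_j=0$. Summing over the classes, we get $\kappa=1$.

Fix a class $I$, and choose $i\in I$ for which $\pi_i$ has the largest degree. There are one or two indices $j\in I$ with $\epsilon_j=-\epsilon_i$. By (\ref{rel}), for all but finitely many fibres of $\pi_i$, any two points of the fibre are related by $\RR_j$ for one of these $j$. If any two points of a set are related by at least one of two equivalence relations, then the set lies in a single class of one of them. So for one of these $j$, the map $\pi_j$ is constant on infinitely many fibres of $\pi_i$. By (F), $\pi_j=\psi\circ\pi_i$, and by the choice of $i$, the map $\psi:Y_i\to Y_j$ has degree one. One of the indices $i,j$ belongs to $\{1,2\}$ and the other to $\{3,4\}$. So $\psi$ is a conformal or anticonformal homeomorphism between $X_1$ and $X_2$, and $M$ lies in its graph.
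\end{proof}

\begin{theorem}\label{green}
If \mbox{\rm(\ref{split})} holds, then $\kappa=1$ and there is a conformal or anticonformal homeomorphism $\varphi:X_2\to X_1$ such that $x=\varphi(y)$ for $\nu$-a.e.\ $(x,y)$.
\end{theorem}
\begin{proof}
By Lemma \ref{piece}, we may assume that $X_1=X_2=X$, $G_1=G_2=G$, $\kappa=1$, and that $\nu$ charges the diagonal. Let $Z_0\subset X$ be the support of the restriction of $\nu$ to the diagonal. It is a nonempty perfect set. Let $Z'$ be the part of $Z$ off the diagonal. If $Z'$ is empty, we are done. Otherwise $\nu(Z')>0$, so both projections of $Z'$ are infinite.

For $(x,y)\in Z'$, the function $u_{xy}=G(x,\cdot)-G(y,\cdot)$ is harmonic on $X\setminus\{x,y\}$. By (\ref{four}), it is constant on $Z_0\setminus\{x,y\}$. As $Z_0$ is perfect, $x,y\notin Z_0$. Fix one of these functions, and let $w\in Z_0$ be different from its finitely many critical points. Near $w$, the set $Z_0$ lies on an analytic arc $\ell$, and accumulates at $w$. So every $u_{xy}$ is constant on $\ell$ near $w$. In other words,
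\begin{equation}\label{arc}
\partial u_{xy}+\bar\partial u_{xy}=0\quad\mbox{along }\ell,\qquad(x,y)\in Z'.
\end{equation}
Here $\partial u_{xy}$ is a meromorphic form on $X$, and $\bar\partial u_{xy}$ is a meromorphic form on $X^*$. Each has exactly two poles, with residue $-1/2$ at $x$ and $1/2$ at $y$.

Restriction to $\ell$ embeds $\BC(X)$ and $\BC(X^*)$ in the field of meromorphic germs at $w$ in the parameter of $\ell$. Take two pairs $(x,y),(x',y')\in Z'$ with $x'\notin\{x,y\}$. By (\ref{arc}), the nonconstant function $\partial u_{xy}/\partial u_{x'y'}$ belongs to both subfields. So their compositum is the function field of a compact surface $C$, with maps $\pi_1:C\to X$ and $\pi_2:C\to X^*$. By (\ref{arc}), $\pi_1^*\partial u_{xy}=-\pi_2^*\bar\partial u_{xy}$ on $C$. Comparing the poles with negative residue, we obtain
\[
\pi_1^{-1}(x)=\pi_2^{-1}(y),\qquad(x,y)\in Z'.
\]
By (F), used in both directions, $\pi_2=\sigma\circ\pi_1$ for an anticonformal homeomorphism $\sigma$ of $X$. It satisfies $\sigma(x)=y$ for $(x,y)\in Z'$. Moreover, $f$ and $f\circ\sigma$ have the same germ along $\ell$ for each $f\in\BC(X^*)$, so $\sigma(w)=w$.

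The map $\sigma$ is determined by $Z'$, so it does not depend on $w$. Therefore it fixes all but finitely many points of $Z_0$, and hence all of them. Thus $y=\sigma(x)$ for $\nu$-a.e.\ $(x,y)$, and we take $\varphi=\sigma^{-1}$.
\end{proof}

\section{The Calder\'on problem in finite genus}\label{s6}

We return to the notation of Section \ref{s4}. We use the classical fact that a relatively closed subset of a domain is polar if Brownian motion, started at some point of the domain outside this subset, a.s.\ does not hit it before leaving the domain.

\begin{lemma}\label{end}
Let $\varphi:R_2\to X$ be a nonconstant holomorphic or antiholomorphic map. Assume that $\varphi(R_2)$ meets $R_1$, and that $\varphi(B_t)\to\eta$ a.s.\ as $t\nearrow\zeta$. Then
\begin{enumerate}
\item[\rm(i)] $R_1\setminus\varphi(R_2)$ is polar,
\item[\rm(ii)] if $\varphi$ is injective, then $\varphi(R_2)\setminus R_1$ is polar, and $HUf=(Hf)\circ\varphi$ on $\varphi^{-1}(R_1)$ for all $f\in\HH_1$.
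\end{enumerate}
\end{lemma}
\begin{proof}
Start $B$ at a point $p\in\varphi^{-1}(R_1)$. By L\'evy's theorem, $\varphi(B)$ is a time change of a Brownian motion on $X$, run up to some random time. This time is finite and the motion is then in $K$, because $\varphi(B_t)\to\eta\in K$. So Brownian motion started at $\varphi(p)$ stays in $\varphi(R_2)$ until it leaves $R_1$. This gives (i).

Suppose that $\varphi$ is injective. For $F\in C_c^\infty(\varphi(R_2))$ we have $F(\eta)=\lim F(\varphi(B_t))=0$. By (\ref{eta}) and the injectivity of $U$, also $F(\xi)=0$. Hence $\xi\notin\varphi(R_2)$ a.s. So Brownian motion does not hit $K\cap\varphi(R_2)$ before leaving $\varphi(R_2)$, and this set is polar. It follows that Brownian motion started at $\varphi(p)$ leaves $R_1$ and $\varphi(R_2)$ at the same time. Therefore $E_pF(\eta)=E_{\varphi(p)}F(\xi)$ for $F\in C^\infty(X)$. This is the last assertion for $f=\gamma F$, and the general case follows by density.
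\end{proof}

\begin{proposition}\label{caseA}
Assume that $\kappa\le1$ and $\AR_2\not\equiv0$. Then there is an injective map $\varphi$ satisfying the assumptions of Lemma \ref{end}.
\end{proposition}
\begin{proof}
Orient $R_2$ as in Proposition \ref{dich}. Let $\mathcal O$ be the algebra of bounded holomorphic functions on $R_1$ with finite Dirichlet integral, and fix a nonconstant $h_0\in\mathcal O$. For $h\in\mathcal O$, put $\tilde h=HU\gamma h$. By (\ref{hol}), (\ref{area}) and $\kappa=1$, the function $\tilde h$ is holomorphic on $R_2$, and $D_{R_2}(\tilde h)=D_{R_1}(h)$. By (\ref{fc}), the map $h\mapsto\tilde h$ is an injective algebra homomorphism. So it extends to the fraction field of $\mathcal O$.

Fix $x_0\in R_1$. If $r\in\BC(X)$ has no pole except at $x_0$, then $rk\in\mathcal O$ for $k=(h_0-h_0(x_0))^n$ with $n$ large. Every element of $\BC(X)$ is a quotient of two such functions $r$. We thus get an embedding of $\BC(X)$, over $\BC$, in the field of meromorphic functions on $R_2$. It has the form $r\mapsto r\circ\varphi$ for a nonconstant holomorphic map $\varphi:R_2\to X$. To see this, realize $X$ as a projective curve, and note that the images of the coordinate functions satisfy its equations.

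For $r,k$ as above, $r\circ\varphi=\widetilde{rk}/\tilde k$. By (\ref{fc}) and (\ref{eta}), $\gamma\widetilde{rk}=r(\eta)\,\gamma\tilde k$. Moreover, $\gamma\tilde k\ne0$ a.s., because $\log|\tilde k|$ is subharmonic and bounded above. Hence $r(\varphi(B_t))\to r(\eta)$. Finitely many such functions $r$ embed $X\setminus\{x_0\}$ properly in an affine space. Therefore $\varphi(B_t)\to\eta$ a.s.

Suppose that $\varphi(R_2)\subset K$. Then $\varphi$ is a bounded holomorphic function with limit $\eta$, so $\varphi=g$ and $b\ge0$. This contradicts Proposition \ref{dich}. Thus $R'=\varphi^{-1}(R_1)$ is nonempty.

It remains to prove injectivity. Let $p\in R'$ and $x=\varphi(p)$. Choose $r\in\BC(X)$ whose only pole is at $x$, of order $n\ge1$. Then $(h_0-h_0(x))^nr\in\mathcal O$, so $(\tilde h_0-h_0(x))^n(r\circ\varphi)$ is holomorphic at $p$. Hence $\tilde h_0(p)=h_0(x)$, i.e.\ $\tilde h_0=h_0\circ\varphi$ on $R'$. Let $v(x)$ be the number of preimages of $x$ under $\varphi$. By Lemma \ref{end}(i), $v\ge1$ a.e.\ on $R_1$. Consequently,
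\[
D_{R_1}(h_0)=D_{R_2}(\tilde h_0)\ge D_{R'}(\tilde h_0)=\int_{R_1}v\,|\nabla h_0|^2\ge D_{R_1}(h_0).
\]
So $v=1$ a.e.\ on $R_1$, and $R_2\setminus R'$ has zero area. It follows that $v\le1$ a.e.\ on $X$. Since $\varphi$ is open, it is injective.
\end{proof}

\begin{theorem}\label{main}
Let $R_1,R_2$ be Greenian Riemann surfaces of finite genus. A linear bijection $T:HD(R_1)\to HD(R_2)$ satisfies \mbox{\rm(\ref{iso})} if and only if there are closed polar sets $P_i\subset R_i$ and a conformal or anticonformal homeomorphism $\varphi:R_2\setminus P_2\to R_1\setminus P_1$ such that $Tu=u\circ\varphi$ on $R_2\setminus P_2$ for all $u\in HD(R_1)$.
\end{theorem}
\begin{proof}
Sufficiency is clear, since polar sets are nowhere dense and have zero area. Assume (\ref{iso}). Interchanging the surfaces if necessary, we may assume that $\kappa\le1$. Let $X_i$ be an admissible extension of $R_i$, and let $K_i=X_i\setminus R_i$. It is enough to show that $\kappa=1$, and that there is an injective map $\varphi:R_2\to X_1$ as in Lemma \ref{end}. Indeed, then $T=HU\gamma$, and we take $P_1=R_1\setminus\varphi(R_2)$ and $P_2=\varphi^{-1}(K_1)$. If $\AR_2\not\equiv0$, this is done in Propositions \ref{dich} and \ref{caseA}.

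Assume that $\AR_2\equiv0$. Take $F_1,F_2\in C^\infty(X_2)$ equal to $\re z$ and $\im z$ near $K_2$. By Stokes' theorem, $|K_2|=-\AR_2(\gamma F_1,\gamma F_2)=0$. Lemma \ref{deg}, which holds for any $\kappa$, applied to $U^{-1}$ now gives $\AR_1\equiv0$ by density. Hence also $|K_1|=0$. In particular, $D_{R_i}(F)=D_{X_i}(F)$ for $F\in C^\infty(X_i)$. Let $\lambda$ be a continuous functional on $\HH_i$ vanishing on constants. By admissibility, its norm with respect to $\EE_i$ is
\begin{equation}\label{norm}
\|\lambda\|_i=\sup\{\lambda(\gamma F):F\in C^\infty(X_i),\ D_{X_i}(F)\le1\}.
\end{equation}

Let $\xi_2\in K_2$ be the exit point of Brownian motion from $R_2$, and let $\nu$ be the law of $(\eta,\xi_2)$ under $P_o$. By (\ref{eta}) and the continuity of $\gamma$ and $U$, the marginals of $\nu$ define continuous functionals on $H^1(X_1)$ and $H^1(X_2)$. So they have finite logarithmic energy. In particular, they have no atoms, and the kernel $\Gamma$ of Section \ref{s5} belongs to $L^1(\nu\otimes\nu)$.

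Let $\rho$ be a bounded Borel function on $X_1\times X_2$ with $\int\rho\,d\nu=0$, and let $\mu_1,\mu_2$ be the marginals of $\rho\,\nu$. Put
\[
\lambda(f)=E_o\big(\rho(\eta,\xi_2)f\big),\qquad f\in\HH_2.
\]
Then $\lambda(U\gamma F)=\int F\,d\mu_1$ for $F\in C^\infty(X_1)$, and $\lambda(\gamma F)=\int F\,d\mu_2$ for $F\in C^\infty(X_2)$. By (\ref{norm}),
\[
2\pi\|\lambda\circ U\|_1^2=\iint G_1\,d\mu_1d\mu_1,\qquad2\pi\|\lambda\|_2^2=\iint G_2\,d\mu_2d\mu_2.
\]
By (\ref{kappa}), $\|\lambda\circ U\|_1^2=\kappa\|\lambda\|_2^2$. Therefore
\[
\iint\Gamma(p,q)\rho(p)\rho(q)\,\nu(dp)\nu(dq)=0.
\]
Polarizing in $\rho$, we obtain (\ref{split}) with $a(p)=\int\Gamma(p,\cdot)\,d\nu-\frac12\iint\Gamma\,d\nu\,d\nu$. By Theorem \ref{green}, $\kappa=1$, and $\eta=\varphi(\xi_2)$ a.s.\ for a conformal or anticonformal homeomorphism $\varphi:X_2\to X_1$. Then $\varphi(B_t)\to\eta$. The set $\varphi(R_2)$ meets $R_1$, since both have full area in $X_1$. So $\varphi|_{R_2}$ has the required properties.
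\end{proof}

\begin{remark}
The surface $R_1\cup\varphi(R_2)$ is obtained from either $R_1$ or $R_2$ by adding a closed polar set. If neither surface admits such an enlargement, then $P_1=P_2=\emptyset$. This is the case for interiors of compact bordered surfaces, so we recover the uniqueness theorem of \cite{LU} for full data.
\end{remark}

\begin{remark}
Suppose that $T1=1$ and that $R_2$ carries a nonconstant holomorphic function with finite Dirichlet integral. Then $\kappa=1$ and $\AR_2\not\equiv0$, so Proposition \ref{caseA} applies. In this case (\ref{res}) holds with no assumption on the genus of $R_2$.
\end{remark}

\section{Surfaces of infinite genus}\label{s7}

We finish by showing that the assumption on the genus in Theorem \ref{main} is needed. We use two-sheeted coverings, a classical source of examples going back to Myrberg (see \cite{SN}).

\begin{example}
Equip the unit disc $\mathbb D$ with the hyperbolic metric. Let $A\subset\mathbb D$ be a uniformly separated set such that each point of $\mathbb D$ lies within distance $1$ of $A$. Choose a holomorphic function $f$ with simple zeros at the points of $A$ and no other zeros, and put
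\[
R_A=\{(z,w)\in\mathbb D\times\BC:w^2=f(z)\},\qquad\pi(z,w)=z.
\]
This is a Greenian surface of infinite genus. We claim that $HD(R_A)=\{u\circ\pi:u\in HD(\mathbb D)\}$.

The even part, with respect to $w\mapsto-w$, of a function from $HD(R_A)$ has this form. Let $u\in HD(R_A)$ be odd. Then $|u|=v\circ\pi$, where $v\in\DD(\mathbb D)$ is nonnegative and subharmonic. Each small circle centred at a point of $A$ has a connected preimage, so $v$ vanishes somewhere on it. Apply Wirtinger's inequality on these circles, and then Poincar\'e's inequality. We get $\int_Qv^2\le CD_Q(v)$ for each hyperbolic disc $Q$ of radius $2$ centred in $A$, with $C$ independent of $Q$. These discs cover $\mathbb D$ with bounded overlap, so $v$ is square integrable with respect to the hyperbolic area. By completeness, there are cut-off functions $\chi_n\nearrow1$ with $|\nabla\chi_n|\le1/n$. Caccioppoli's inequality gives
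\[
\int\chi_n^2|\nabla v|^2\le4n^{-2}\int v^2\to0 .
\]
Hence $v$ is constant, and so $v=0$. This proves the claim.

Since $D_{R_A}(u\circ\pi)=2D_{\mathbb D}(u)$, the operator $Tu=2^{-1/2}u\circ\pi$ satisfies (\ref{iso}) with $R_1=\mathbb D$ and $R_2=R_A$. Removing a closed polar set does not change the genus. So there is no map $\varphi$ as in (\ref{res}).
\end{example}

\end{document}
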